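\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Stability of extremal almost-K\"ahler metrics]{A short proof of the stability of extremal almost-K\"ahler metrics in dimension $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lejmi proved that an extremal K\"ahler metric on a compact $4$-manifold persists, as an extremal almost-K\"ahler metric, along any path of compatible almost-complex structures which are invariant under a maximal torus and satisfy $h^-_J=b^+-1$. We derive this theorem from one application of the implicit function theorem to an elliptic system with triangular linearization. No family of Green operators is needed. The hypothesis on $h^-_J$ enters only at the end, through the signature of the intersection form.
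\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact connected symplectic manifold, and let $AK_\omega$ be the set of almost-complex structures $J$ for which $g=\omega(\cdot,J\cdot)$ is a Riemannian metric. Such a pair $(J,g)$ is an \emph{almost-K\"ahler metric}. By work of Fujiki \cite{fuj} and Donaldson \cite{don}, its hermitian scalar curvature is a moment map for the action of the hamiltonian group $Ham(M,\omega)$ on $AK_\omega$. The metric is \emph{extremal} if it is critical for the squared $L^2$-norm of this curvature. For integrable $J$ this is Calabi's notion \cite{cal}.

Openness results for extremal K\"ahler metrics go back to Fujiki--Schumacher \cite{fuj-sch} and LeBrun--Simanca \cite{leb-sim}. Integrable deformations invariant under a maximal torus were treated in \cite[Lemma 4]{acgt}. In dimension $4$, Lejmi \cite{lej2} extended this to non-integrable deformations. Write $AK^T_\omega$ for the elements of $AK_\omega$ invariant under a torus $T$, and $h^-_J$ for the dimension of the space of harmonic $J$-anti-invariant $2$-forms \cite{dlz}.

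\begin{theorem}[Lejmi]\label{main}
Let $T$ be a maximal torus in the hamiltonian group of a compact symplectic $4$-manifold $(M,\omega)$. Let $(J_t,g_t)$, $|t|<\epsilon$, be a smooth path in $AK^T_\omega$ which starts at an extremal K\"ahler metric and satisfies $h^-_{J_t}=b^+(M)-1$ for all $t$. Then, for small $t$, there is a smooth path $(\tilde J_t,\tilde g_t)$ of extremal metrics in $AK^T_\omega$, starting at $(J_0,g_0)$, such that $\tilde J_t$ is $T$-equivariantly diffeomorphic to $J_t$.
\end{theorem}

By Moser's argument, it is enough to find forms $\omega_t\in[\omega]$ which are compatible with $J_t$ and extremal. In \cite{lej2} the compatibility condition is solved first, by means of the Green operator of an elliptic operator depending on $t$. One must then show that these Green operators are differentiable in $t$, which takes a theorem of Kodaira--Spencer and an extension of it to Sobolev spaces. Regularity is obtained from the invariance of the extremal vector field and a bootstrap between two elliptic problems. The simpler potential used in \cite{lej3} for Hermite--Einstein metrics also rests on a family of Green operators and on the Kodaira--Spencer theorem. Vernier \cite{ver} avoids potentials in a gluing problem by moving $J$ inside $AK_\omega$, but this need not preserve its diffeomorphism class.

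The proof below needs none of these tools. We solve for compatibility and extremality \emph{simultaneously}, and we let the class of $\omega_t$ move by a harmonic $J_0$-anti-invariant form $\kappa_t$. All auxiliary operators are those of the fixed K\"ahler metric $g_0$, and the linearized system is triangular and invertible whatever the value of $h^-_{J_t}$. The hypothesis then gives $[\kappa_t]^2\le0$, separately for each $t$. As $\kappa_t$ is self-dual, it vanishes.

Two ideas are borrowed from Donaldson's study of first-order constraints on closed $2$-forms \cite[Proposition 1]{don2}: letting the class move in a positive subspace of $H^2(M,\mathbb R)$, and comparing signs of the intersection form. The shape $Jdf+\delta\psi$ of the unknown $1$-form comes from \cite{wei,lej2}, where $\psi$ is determined by the potential. The scalar equation is handled as in the K\"ahler case \cite{leb-sim,acgt,aps}.

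\begin{remark}
The proof only requires $T$ to be maximal among tori of hamiltonian isometries of $g_0$. Together with Remark \ref{more} below, this covers the extensions stated in \cite[Remark 1.2]{lej2}.
\end{remark}

\section{Preliminaries}

From now on $\dim M=4$. An almost-complex structure $J$ acts on $1$-forms by $J\alpha=-\alpha\circ J$. It splits a $2$-tensor $\sigma$ into the parts $\sigma^{J,\pm}=\frac12(\sigma\pm\sigma(J\cdot,J\cdot))$. For $(J,g)\in AK_\omega$, the resulting bundles of $2$-forms are related to the self-dual and anti-self-dual ones by
\begin{equation}\label{split}
\Lambda^+=\mathbb R\omega\oplus\Lambda^{J,-},\qquad \Lambda^{J,+}=\mathbb R\omega\oplus\Lambda^-.
\end{equation}
In particular $\Lambda^{J,+}\wedge\Lambda^{J,-}=0$. We denote by $\mathcal H^-_J$ the space of harmonic sections of $\Lambda^{J,-}$, so that $h^-_J=\dim\mathcal H^-_J$.

Suppose that a $2$-form $\sigma$ \emph{tames} $J$, that is, $g=\sigma^{J,+}(\cdot,J\cdot)$ is positive definite. This is an open condition. If moreover $\sigma^{J,-}=0$, then $\sigma$ is \emph{compatible} with $J$. Let $D^g$ be the Levi-Civita connection. The connection $\nabla=D^g-\frac12J(D^gJ)$ preserves $g$ and $J$, so it has a Ricci form $\rho^\nabla$ representing $2\pi c_1(M,J)$. We put
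\[
s(J,\sigma)=2g(\rho^\nabla,\sigma^{J,+}).
\]
When $\sigma$ is closed and compatible with $J$, this is the \emph{hermitian scalar curvature}. In the K\"ahler case it is the Riemannian scalar curvature. For other pairs we need only the following consequence of the definition: $s(J,\sigma)$ is a smooth, diffeomorphism-equivariant expression in the $2$-jet of $(J,\sigma)$, affine in the second derivatives.

Fix $\gamma\in(0,1)$. We use two standard facts about a linear elliptic operator $Q$ of order $4$ on a Euclidean vector bundle over $M$; see \cite{dou-nir} and \cite[Appendix]{bes}.

\begin{itemize}
\item[(E1)] Suppose that $Q$ is formally self-adjoint with smooth coefficients. Then $\ker Q$ is finite-dimensional and consists of smooth sections. If $\Pi_Q$ is the $L^2$-projection onto it, then $Q+\Pi_Q:C^{4,\gamma}\to C^{0,\gamma}$ is an isomorphism.
\item[(E2)] Suppose that $Q$ has $C^{m,\gamma}$ coefficients, $v\in C^{4,\gamma}$ and $Qv\in C^{m,\gamma}$. Then $v\in C^{m+4,\gamma}$ and
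\[
\|v\|_{C^{m+4,\gamma}}\le C\left(\|Qv\|_{C^{m,\gamma}}+\|v\|_{C^0}\right).
\]
The constant is uniform over uniformly elliptic families whose coefficients are bounded in $C^{m,\gamma}$.
\end{itemize}
If $Q$ commutes with an isometric action of $T$, then so do the isomorphism in (E1) and its inverse. Hence (E1) also holds for $T$-invariant sections.

\section{Extremal almost-K\"ahler metrics}

The symplectic gradient of a function $h$ with respect to a symplectic form $\sigma$ is the vector field $X$ with $\iota_X\sigma=-dh$. For $\sigma=\omega$ we denote it by $X_h$. The Euler--Lagrange equation for extremal metrics says that the symplectic gradient of the hermitian scalar curvature is a Killing field \cite{apo-dra,lej1}.

For the rest of the paper, $(J_0,g_0)\in AK^T_\omega$ is an extremal K\"ahler metric with scalar curvature $s_0$, and $T$ is as in Theorem \ref{main}. The Levi-Civita connection $D$, the codifferential $\delta$, the Hodge star $*$ and the Laplacian $\Delta=d\delta+\delta d$ are always those of $g_0$.

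The \emph{Lichnerowicz operator} $Lf=\delta\delta(Ddf)^{J_0,-}$ on real functions is self-adjoint, with leading term $\frac12\Delta^2$. Its kernel consists of the $f$ for which $X_f$ is Killing, and
\begin{equation}\label{var}
\frac{d}{dr}\Big|_{r=0}s(J_0,\omega+r\,dJ_0df)=-2Lf+g_0(df,ds_0).
\end{equation}
These are classical facts of K\"ahler geometry; see \cite{cal,leb-sim} or \cite[Chapter 4]{sze}. Let $\mathfrak h$ be the space of $T$-invariant elements of $\ker L$. Since $g_0$ is extremal, $s_0\in\mathfrak h$.

\begin{lemma}\label{ext}
Let $J$ be a $T$-invariant almost-complex structure and $\alpha$ a $T$-invariant $1$-form such that $\sigma=\omega+d\alpha$ is compatible with $J$. If $s(J,\sigma)=h+\alpha(X_h)$ for some $h\in\mathfrak h$, then $(J,\sigma)$ is extremal.
\end{lemma}

\begin{proof}
The hamiltonian Killing fields of the K\"ahler metric $g_0$ form the Lie algebra of a compact connected group $G\subset Ham(M,\omega)$, namely the identity component of the group of holomorphic isometries acting trivially on the Albanese torus (see \cite{kob,leb-sim}). Now $T$ is a maximal torus of $G$, and $X_h\in Lie(G)$ commutes with $T$. Hence $X_h\in Lie(T)$, so $X_h$ preserves $J$, $\alpha$ and $\sigma$. By Cartan's formula,
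\[
\iota_{X_h}\sigma=-dh-d(\alpha(X_h))=-d\,s(J,\sigma).
\]
Thus the symplectic gradient of $s(J,\sigma)$ with respect to $\sigma$ is $X_h$, which is Killing for $\sigma(\cdot,J\cdot)$.
\end{proof}

\section{Anti-invariant forms in dimension $4$}

Since $g_0$ is K\"ahler, $\Delta$ preserves the sections of $\Lambda^{J_0,-}$. Such a section $\psi$ is self-dual, so $\delta d\psi=*d\delta\psi$ and $\Delta\psi=(1+*)d\delta\psi$. The self-dual part of $d\delta\psi$ is therefore $\frac12\Delta\psi$, and \eqref{split} gives
\begin{equation}\label{half}
(d\delta\psi)^{J_0,-}=\tfrac12\Delta\psi .
\end{equation}

The next lemma is the only place where the hypothesis on $h^-_J$ is used.

\begin{lemma}\label{coh}
Let $J\in AK_\omega$ satisfy $h^-_J=b^+(M)-1$. If $\kappa\in\mathcal H^-_{J_0}$ is cohomologous to a $J$-invariant form, then $\kappa=0$.
\end{lemma}

\begin{proof}
The space $\mathbb R\omega\oplus\mathcal H^-_J$ has dimension $b^+(M)$ and consists of self-dual harmonic forms for $\omega(\cdot,J\cdot)$. So it defines a maximal positive subspace for the intersection form. The class $[\kappa]$ is orthogonal to $\mathcal H^-_J$ because it has a $J$-invariant representative. It is orthogonal to $[\omega]$ because $\omega$ is $J_0$-invariant. Hence $[\kappa]^2\le0$. But $\kappa$ is self-dual for $g_0$, so $[\kappa]^2=\|\kappa\|^2_{L^2(g_0)}$.
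\end{proof}

\section{Main Theorem}

\begin{proposition}\label{solve}
Let $J_t$ be any smooth path of $T$-invariant almost-complex structures through $J_0$. For small $t$ there are $T$-invariant $1$-forms $\alpha_t$, $T$-invariant forms $\kappa_t\in\mathcal H^-_{J_0}$ and functions $h_t\in\mathfrak h$, all jointly smooth in $t$ and on $M$, such that $\alpha_0=0$, $\kappa_0=0$, the form $\omega_t=\omega+d\alpha_t+\kappa_t$ is compatible with $J_t$, and
\[
s(J_t,\omega_t)=h_t+\alpha_t(X_{h_t}).
\]
\end{proposition}

\begin{proof}
\emph{The system.} Let $\mathcal C^k$ be the Banach space of $T$-invariant $C^{k,\gamma}$ sections $u=(\psi,f)$ of $\Lambda^{J_0,-}\oplus\mathbb R$. Let $H$ and $\Pi$ be the $L^2$-projections onto $\mathcal H^-_{J_0}$ and $\ker L$. Both commute with $T$. To $u\in\mathcal C^4$ we attach
\[
\alpha_u=J_0df+\delta\psi,\qquad \omega_u=\omega+d\alpha_u+H\psi,\qquad h_u=s_0+\Pi f\in\mathfrak h .
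\]
For $(t,u)$ near $(0,0)$ in $\mathbb R\times\mathcal C^4$, the form $\omega_u$ tames $J_t$, and we define $\Phi(t,u)\in\mathcal C^0$ by
\[
\Phi(t,u)=\Big((1+\Delta)\big(\omega_u^{J_t,-}\big)^{J_0,-},\ \ s(J_t,\omega_u)-h_u-\alpha_u(X_{h_u})\Big).
\]
Clearly $\Phi(0,0)=0$. The operator $1+\Delta$ is injective; it is there to give both components order $4$. For small $t$ the projection $\Lambda^{J_t,-}\to\Lambda^{J_0,-}$ is also injective, since it is the identity at $t=0$. So the first component of $\Phi$ vanishes exactly when $\omega_u$ is compatible with $J_t$. It therefore suffices to find a jointly smooth family $u_t=(\psi_t,f_t)$ with $u_0=0$ and $\Phi(t,u_t)=0$, and to take $\alpha_t=\alpha_{u_t}$, $\kappa_t=H\psi_t$ and $h_t=h_{u_t}$.

The map $\pi u=(H\psi,\Pi f)$ takes values in a fixed finite-dimensional space of smooth sections, and $\omega_u$ is affine in $\pi u$ and the $2$-jet of $u$. Since $s$ is affine in second derivatives,
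\begin{equation}\label{quasi}
\Phi(t,u)=A(t,\pi u,j^3u)\,D^4u+b(t,\pi u,j^3u),
\end{equation}
where $j^3u$ is the $3$-jet of $u$, and $A$ and $b$ are smooth pointwise functions of their arguments. In particular, $\Phi$ is a smooth map of Banach spaces near $(0,0)$.

\smallskip
\emph{The linearization.} At $t=0$ the form $dJ_0df$ is $J_0$-invariant. By \eqref{half}, the first component of $\Phi(0,u)$ is then
\[
(1+\Delta)(\tfrac12\Delta\psi+H\psi)=\tfrac12(\Delta^2+\Delta)\psi+H\psi .
\]
The derivative of $h_u+\alpha_u(X_{h_u})$ at $u=0$ in the direction $(0,f)$ is
\[
\Pi f+(J_0df)(X_{s_0})=\Pi f+g_0(df,ds_0),
\]
and its last term cancels the last term of \eqref{var}. Therefore
\begin{equation}\label{lin}
\frac{\partial\Phi}{\partial u}(0,0)=
\begin{pmatrix}\frac12(\Delta^2+\Delta)+H&0\\ B&-(2L+\Pi)\end{pmatrix}
\end{equation}
for some bounded operator $B$, which we need not compute. Both diagonal entries are isomorphisms by (E1), hence so is \eqref{lin}. The implicit function theorem gives a smooth curve $t\mapsto u_t\in\mathcal C^4$ with $u_0=0$ and $\Phi(t,u_t)=0$.

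\smallskip
\emph{Regularity.} By \eqref{quasi}, the equation reads $A_tD^4u_t+b_t=0$, where $A_t$ and $b_t$ are the values of $A$ and $b$ along $u_t$. As $u_0=0$, the operator $A_0D^4$ is the leading part of \eqref{lin}. Its symbol is triangular with diagonal entries $\frac12|\xi|^4$ and $-|\xi|^4$. So $A_tD^4$ is uniformly elliptic for $t$ in a compact interval $I$ around $0$, which we now fix. Differentiating $j\ge0$ times in $t$, in the space $\mathcal C^0$, we get
\begin{equation}\label{boot}
A_tD^4(\partial_t^ju_t)=-\partial_t^jb_t-\sum_{i<j}\binom ji(\partial_t^{j-i}A_t)\,D^4(\partial_t^iu_t).
\end{equation}
Suppose that each $\partial^j_tu_t$ is bounded in $C^{k,\gamma}$ for $t\in I$, as is the case for $k=4$. By the chain rule, each $\partial_t^jA_t$ and $\partial_t^jb_t$ is bounded in $C^{k-3,\gamma}$. Applying (E2) to \eqref{boot} for $j=0,1,2,\dots$ in turn, we find that each $\partial_t^ju_t$ is bounded in $C^{k+1,\gamma}$. By induction this holds for all $k$, so $u$ is smooth on $I\times M$.
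\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\omega_t=\omega+d\alpha_t+\kappa_t$ from Proposition \ref{solve}. The form $\omega_t-\omega$ is $J_t$-invariant and cohomologous to $\kappa_t$, so $\kappa_t=0$ by Lemma \ref{coh}. By Lemma \ref{ext}, $(J_t,\omega_t)$ is extremal.

We finish with Moser's argument \cite{mos}. Define $Y_t$ by $\iota_{Y_t}\omega_t=-\partial_t\alpha_t$, and let $\phi_t$ be its flow, with $\phi_0=Id$. Since $Y_t$ is $T$-invariant, $\phi_t$ commutes with $T$. Moreover
\[
\partial_t(\phi_t^*\omega_t)=\phi_t^*\,d(\partial_t\alpha_t+\iota_{Y_t}\omega_t)=0,
\]
so $\phi_t^*\omega_t=\omega$. Hence $\tilde J_t=\phi_t^*J_t$ defines a smooth path of extremal metrics in $AK^T_\omega$ with $\tilde J_0=J_0$.
\end{proof}

\begin{remark}\label{more}
Proposition \ref{solve} does not assume that $J_t$ is compatible with $\omega$. If $b^+(M)=1$, then $\mathcal H^-_{J_0}=0$, so $\kappa_t=0$ without appeal to Lemma \ref{coh}. In that case the conclusion of Theorem \ref{main} holds for every smooth $T$-invariant path of almost-complex structures through $J_0$. This is the extension credited to Dr\u{a}ghici in \cite[Remark 1.2(iii)]{lej2}, where it requires Donaldson's openness theorem \cite{don2} as a further input.
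\end{remark}

\begin{thebibliography}{99}

\bibitem{acgt} V. Apostolov, D. M. J. Calderbank, P. Gauduchon \& C. W. T{\o}nnesen-Friedman, \emph{Extremal K\"ahler metrics on projective bundles over a curve}, Adv. Math. \textbf{227} (2011), 2385--2424; numbering as in arXiv:0905.0498.

\bibitem{apo-dra} V. Apostolov \& T. Dr\u{a}ghici, \emph{The curvature and the integrability of almost-K\"ahler manifolds: a survey}, Fields Inst. Commun. \textbf{35}, AMS (2003), 25--53.

\bibitem{aps} C. Arezzo, F. Pacard \& M. Singer, \emph{Extremal metrics on blowups}, Duke Math. J. \textbf{157} (2011), 1--51.

\bibitem{bes} A. L. Besse, \emph{Einstein manifolds}, Springer (1987).

\bibitem{cal} E. Calabi, \emph{Extremal K\"ahler metrics}, in Seminar on Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton University Press (1982), 259--290.

\bibitem{don} S. K. Donaldson, \emph{Remarks on gauge theory, complex geometry and $4$-manifold topology}, in Fields Medallists' Lectures, World Scientific (1997), 384--403.

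\bibitem{don2} S. K. Donaldson, \emph{Two-forms on four-manifolds and elliptic equations}, Nankai Tracts Math. \textbf{11}, World Scientific (2006), 153--172; arXiv:math/0607083.

\bibitem{dou-nir} A. Douglis \& L. Nirenberg, \emph{Interior estimates for elliptic systems of partial differential equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 503--538.

\bibitem{dlz} T. Dr\u{a}ghici, T.-J. Li \& W. Zhang, \emph{Symplectic forms and cohomology decomposition of almost complex four-manifolds}, Int. Math. Res. Not. (2010), 1--17; arXiv:0812.3680.

\bibitem{fuj} A. Fujiki, \emph{Moduli space of polarized algebraic manifolds and K\"ahler metrics}, Sugaku Expositions \textbf{5} (1992), 173--191.

\bibitem{fuj-sch} A. Fujiki \& G. Schumacher, \emph{The moduli space of extremal compact K\"ahler manifolds and generalized Weil--Petersson metrics}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 101--183.

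\bibitem{kob} S. Kobayashi, \emph{Transformation groups in differential geometry}, Springer (1972), Chapter III.

\bibitem{leb-sim} C. LeBrun \& S. R. Simanca, \emph{Extremal K\"ahler metrics and complex deformation theory}, Geom. Funct. Anal. \textbf{4} (1994), 298--336.

\bibitem{lej1} M. Lejmi, \emph{Extremal almost-K\"ahler metrics}, Internat. J. Math. \textbf{21} (2010); arXiv:0908.0859.

\bibitem{lej2} M. Lejmi, \emph{Stability under deformations of extremal almost-K\"ahler metrics in dimension $4$}, Math. Res. Lett. \textbf{17} (2010); arXiv:1004.3747.

\bibitem{lej3} M. Lejmi, \emph{Stability under deformations of Hermite--Einstein almost K\"ahler metrics}, Ann. Inst. Fourier \textbf{64} (2014); arXiv:1204.5438.

\bibitem{mos} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{sze} G. Sz\'ekelyhidi, \emph{An introduction to extremal K\"ahler metrics}, Grad. Stud. Math. \textbf{152}, AMS (2014).

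\bibitem{ver} C. Vernier, \emph{Almost-K\"ahler smoothings of compact complex surfaces with $A_1$ singularities}, arXiv:1806.07773.

\bibitem{wei} B. Weinkove, \emph{The Calabi--Yau equation on almost-K\"ahler four-manifolds}, J. Differential Geom. \textbf{76} (2007), 317--349.

\end{thebibliography}
\end{document}
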